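\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Sk}{\mathcal{S}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\vspace{-2cm}\textbf{Minimal presentations of skein algebras of surfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We present the Kauffman bracket skein algebra of every compact connected oriented surface $\Sigma_{g,k}$ by generators and relations, over any commutative ring containing $q^{\pm\frac12}$. For $k\ge1$ and $n=2g+k-1$, we construct a basis of monomials in $2^n-1$ simple closed curves. Straightening the products of two generators gives a complete system of $(2^n-1)^2-2^n\binom n2-n$ relations. Capping off the boundary of $\Sigma_{g,1}$ adds $2^{2g}$ relations. Over $\mathbb{Z}[q^{\pm\frac12}]$ these presentations have the least possible numbers of generators and of relations, except for the closed torus. For planar surfaces, Chen's bound $2\ell+2$ on the degree of the relations supported by an $\ell$-holed disk is lowered to $2\ell$, which is sharp whenever $q+q^{-1}$ is not invertible.

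\medskip
\noindent {\bf Keywords:} Kauffman bracket skein algebra; minimal presentation; monomial basis; defining relation \\
{\bf MSC2020:} 57K16, 57K31
\end{abstract}

\section{Introduction}

Throughout, $R$ is a commutative unital ring with a chosen unit $q^{\frac12}$, and $\alpha=q+q^{-1}$. The {\it Kauffman bracket skein algebra} $\Sk(\Sigma)=\Sk(\Sigma;R)$ of an oriented surface $\Sigma$ is spanned by the isotopy classes of framed links in $\Sigma\times(0,1)$, modulo the local relations
$$\mathbf{l}\sqcup\bigcirc=-\alpha\,\mathbf{l},\qquad \mathbf{l}_\times=q^{\frac12}\mathbf{l}_\infty+q^{-\frac12}\mathbf{l}_0,$$
where $\mathbf{l}_\infty,\mathbf{l}_0$ are the two smoothings of a crossing of $\mathbf{l}_\times$. Links are multiplied by stacking. A {\it multicurve} is a possibly empty union of disjoint simple closed curves in $\Sigma$, none of which bounds a disk. The isotopy classes of multicurves form an $R$-basis of $\Sk(\Sigma)$ \cite[Fact 4.1]{PS00}, and a link diagram is expanded in this basis by Kauffman's state sum.

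Write $\Sigma_{g,k}$ for the compact connected oriented surface of genus $g$ with $k$ boundary circles. The following is Problem 1.92 (J) of \cite{Ki97}.

\begin{prob}[Bullock and Przytycki]\label{prob}
Describe the algebra $\Sk(\Sigma_{g,k};\mathbb{Z}[q^{\pm\frac12}])$.
\end{prob}

Bullock \cite{Bu99} found a finite generating set, and Przytycki and Sikora \cite{PS00} determined the least number of generators. Presentations over $\mathbb{Z}[q^{\pm\frac12}]$ were obtained by Bullock and Przytycki \cite{BP00} for $g=0$, $k\le4$ and for $g=1$, $k\le2$, and by Chen \cite{Ch25} for $\Sigma_{0,5}$. For generic $q$, the surface $\Sigma_{0,5}$ is treated in \cite{CL25}, and the closed surface of genus two in \cite{CS21,Ar23}. A presentation in higher genus conjectured by Santharoubane \cite{Sa24} was recently disproved by Guu \cite{Gu26}.

The closest general results are Chen's. When $\alpha$ is invertible, relations of degree at most $6$ suffice for a suitable generating set. This is proved in \cite{Ch22} for planar surfaces, where the relations are listed in \cite{Ch24a}, and is extended to all surfaces in \cite{Ch24b}. This hypothesis excludes the ring of Problem \ref{prob}. When $\alpha$ is not invertible, \cite[Theorem 1.2 (b)]{Ch22} states that the relations among the $2^n-1$ generators of $\Sk(\Sigma_{0,n+1})$ follow from relations of degree at most $2\ell+2$ supported by $\ell$-holed disks, $\ell\le n$. It is remarked in \cite{Ch24b} that the method should in principle yield presentations over $\mathbb{Z}[q^{\pm\frac12}]$ in higher genus too.

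We find the optimal degree bound, single out a smallest system of relations, and do so for all surfaces.

Let $k\ge1$ and $n=2g+k-1\ge1$. In Section 2 we fix disjoint arcs $\mathbf{z}_1,\ldots,\mathbf{z}_n$ that cut $\Sigma_{g,k}$ into a disk. For each nonempty $S\subseteq\{1,\ldots,n\}$ we fix a simple closed curve $t_S$ that meets $\mathbf{z}_i$ once if $i\in S$ and misses it otherwise. For a multicurve $\mathbf{m}$, let $|\mathbf{m}|_i$ be its minimal number of intersections with $\mathbf{z}_i$. For a monomial $u=t_{S_1}\cdots t_{S_r}$, let $|u|_i=\#\{l\colon i\in S_l\}$, and call $\sum_i|u|_i$ its {\it degree}. Let $\Delta_U$ be the surface obtained by cutting along the $\mathbf{z}_i$ with $i\notin U$. A relation is {\it supported} by $\Delta_U$ if it already holds in $\Sk(\Delta_U)$. For $g=0$ these are the generators and notions of \cite{Ch22}.

Definition \ref{defn:standard} introduces a binary relation $\preceq$ on the index sets. We call $t_{S_1}\cdots t_{S_r}$ {\it standard} if $S_l\preceq S_{l'}$ whenever $l<l'$. For $g=0$, the standard monomials are the products $t_1^{i_1}\cdots t_n^{i_n}t_{S_1}\cdots t_{S_r}$ with $\#S_l\ge2$ and
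$$\min S_l\le\min S_{l+1},\qquad \max S_l\le\text{the second smallest element of }S_{l+1}.$$
Put
$$N(n)=(2^n-1)^2-2^n\binom n2-n.$$

\begin{thm}\label{thm:main}
Let $R$ be arbitrary, $k\ge1$ and $n=2g+k-1\ge1$.
\begin{enumerate}
\item[\rm(a)] The standard monomials form an $R$-basis of $\Sk(\Sigma_{g,k})$.
\item[\rm(b)] For $S\not\preceq T$, let $r_{S,T}$ be $t_St_T$ minus its expansion in standard monomials. Then $\Sk(\Sigma_{g,k})$ is presented by the $2^n-1$ generators $t_S$ and the $N(n)$ relations $r_{S,T}=0$. Each monomial $u$ of $r_{S,T}$ satisfies $|u|_i\le|t_St_T|_i\le2$ for all $i$. In particular $r_{S,T}$ has degree at most $2\,\#(S\cup T)$, and it is supported by $\Delta_{S\cup T}$.
\item[\rm(c)] For $g\ge1$, the algebra $\Sk(\Sigma_{g,0})$ is the quotient of $\Sk(\Sigma_{g,1})$ by the $2^{2g}$ relations $\mathbf{s}_S^+=\mathbf{s}_S^-$, $S\subseteq\{1,\ldots,2g\}$, where $\mathbf{s}_S^\pm$ are the simple closed curves of Definition \ref{defn:slide}.
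\item[\rm(d)] Suppose that $2R+\alpha R\ne R$, as is the case for $R=\mathbb{Z}[q^{\pm\frac12}]$, or that $g=0$ and $\alpha$ is not invertible. Then no presentation of $\Sk(\Sigma_{g,k})$ has fewer than $2^n-1$ generators or fewer than $N(n)$ relations. For $g\ge2$, no presentation of $\Sk(\Sigma_{g,0})$ has fewer than $2^{2g}-1$ generators or fewer than $N(2g)+2^{2g}$ relations. Moreover, for each $S$ with $\#S\ge3$, every system of defining relations among our generators of $\Sk(\Sigma_{g,k})$ has a member in which $t_S^2$ occurs. Thus the degree bound in {\rm(b)} is sharp.
\end{enumerate}
\end{thm}

For example, over $\mathbb{Z}[q^{\pm\frac12}]$ the least numbers of generators and relations are $7$ and $22$ for $\Sigma_{0,4}$, they are $15$ and $125$ for $\Sigma_{0,5}$ and $\Sigma_{2,1}$, and they are $15$ and $141$ for the closed surface of genus two. The count of generators in (d) is not new \cite{PS00}; we recover it along the way.

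The coefficients of $r_{S,T}$ lie in $\mathbb{Z}[q^{\pm\frac12}]$ and do not depend on $R$. Formula (\ref{eq:r}) computes them from state sums by inverting a finite matrix; we do not obtain a cancellation-free expression. If one allows more generators, no inversion is needed and the relations can be read directly from the surface.

\begin{thm}\label{thm:curves}
Let $k\ge1$ and $d\ge2$. Take a generator $\langle\mathbf{a}\rangle$ for each of the finitely many isotopy classes of nontrivial simple closed curves $\mathbf{a}\subset\Sigma_{g,k}$ with $|\mathbf{a}|_i\le d$ for all $i$. Let $\langle\mathbf{m}\rangle$ denote the product, in a fixed order, of the generators given by the components of a multicurve $\mathbf{m}$. Then $\Sk(\Sigma_{g,k})$ is presented by these generators and the relations
\begin{equation}\label{eq:table}
\langle\mathbf{a}\rangle\langle\mathbf{b}\rangle=\sum_s q^{\frac12(\#_\infty(s)-\#_0(s))}(-\alpha)^{o(s)}\langle\mathbf{m}_s\rangle,
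\end{equation}
one for each pair with $|\mathbf{a}|_i+|\mathbf{b}|_i\le d$ for all $i$. Here $s$ runs over the Kauffman states of a diagram of $\mathbf{a}$ above $\mathbf{b}$. The state $s$ has $\#_\infty(s)$ and $\#_0(s)$ smoothings of the two kinds, and consists of $o(s)$ trivial circles and the multicurve $\mathbf{m}_s$.

For $k=1$ and $d=3$, adding the relations $\langle\mathbf{s}_S^+\rangle=\langle\mathbf{s}_S^-\rangle$, with a trivial circle read as $-\alpha$, gives a presentation of $\Sk(\Sigma_{g,0})$.
\end{thm}

The two theorems answer Problem \ref{prob}, understood as a request for a presentation, for all $g$ and $k$. We do not give a monomial basis for closed surfaces. When $\alpha$ is invertible our theorems still hold, but \cite{Ch22,Ch24b} then use a smaller generating set.

Our method differs from that of \cite{Ch22} and borrows several known ideas. Filtering a skein algebra by intersection numbers is a standard device \cite{BW11,FK18,PS19}. The algebras attached to polygons in Section 3 are a form of Muller's skein algebras of marked disks \cite{Mu16}. The corresponding degenerations of character varieties were studied by Manon \cite{Ma14}, and exchanging the tails of two generators is the basic move for toric fiber products \cite{Su07}. Closed surfaces are reached by handle sliding \cite{Pr99}, which is reduced to finitely many arcs in the same spirit as in \cite{Ch24b}.

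Section 2 fixes the generators and the standard monomials. Section 3 computes an associated graded algebra, and Section 4 shows how to straighten a monomial in it, two factors at a time. The theorems are proved in Section 5. Three combinatorial verifications, namely Lemmas \ref{lem:sequence}, \ref{lem:local} and \ref{lem:pairs}, are postponed to Section 6.

\section{Set up}

A {\it polygon} is an oriented disk with finitely many disjoint intervals on its boundary, called {\it sides}. A crossingless diagram in a polygon, with its ends on the sides, is {\it taut} if it has no circle and no {\it turnback}, that is, no arc with both ends on one side. An arc from side $i$ to side $j\ne i$ is a {\it chord} $[ij]$. Two chords {\it cross} if their four sides are distinct and alternate along the boundary. Up to isotopy, a taut diagram is a multiset of pairwise noncrossing chords.

Let $V_d$ be the irreducible ${\rm SL}(2,\mathbb{C})$-module of dimension $d+1$. By a classical theorem \cite{RTW32}, the number of taut diagrams with $d_i$ ends on side $i$ is the dimension of the space of invariants in $\bigotimes_iV_{d_i}$. For a triangle this number is $1$ if the $d_i$ have even sum and satisfy the triangle inequalities, and is $0$ otherwise.

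Every triple of nonnegative integers satisfying the triangle inequalities can be written uniquely as
\begin{equation}\label{eq:triple}
\eta\,(1,1,0)+\sigma\,(0,1,1)+\pi\,(1,0,1)+\tau\,(1,1,1),\qquad \eta,\sigma,\pi\in\mathbb{Z}_{\ge0},\quad\tau\in\{0,1\}.
\end{equation}
Indeed, $\tau$ must be the parity of the sum, and the other coefficients are then determined and nonnegative.

Let $k\ge1$ and $m=g+k-1\ge1$. Divide $\{1,\ldots,n\}$ into {\it blocks} $B_1,\ldots,B_m$. For $j\le g$, the block $B_j=\{a_j,b_j\}$, with $a_j=2j-1$ and $b_j=2j$, is a {\it handle}. For $j>g$, the block $B_j=\{a_j\}$, with $a_j=g+j$, is a {\it hole}. When $j$ is understood we write $a,b$ for $a_j,b_j$, and write the subset $\{a,b\}$ as $ab$.

We assemble $\Sigma=\Sigma_{g,k}$ from $2m$ polygons, gluing compatibly with the orientations.
\begin{itemize}
\item For each $j$, take a triangle with sides $\mathbf{c}_{j-1},\mathbf{e}_j,\mathbf{c}_j$ in cyclic order. Glue consecutive triangles along $\mathbf{c}_1,\ldots,\mathbf{c}_{m-1}$, and leave $\mathbf{c}_0,\mathbf{c}_m$ free.
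\item For a hole $B_j$, take a triangle $U_j$ with sides $0,1,2$. Glue side $0$ to $\mathbf{e}_j$, and side $1$ to side $2$, forming the arc $\mathbf{z}_{a_j}$.
\item For a handle $B_j$, take a pentagon $U_j$ with sides $0,1,2,3,4$ in cyclic order. Glue side $0$ to $\mathbf{e}_j$. Glue $1$ to $3$, forming $\mathbf{z}_{a_j}$, and $2$ to $4$, forming $\mathbf{z}_{b_j}$.
\end{itemize}
The result is a boundary connected sum of $g$ one-holed tori and $k-1$ annuli, as required. Let $E$ be the set of arcs $\mathbf{z}_i,\mathbf{e}_j,\mathbf{c}_j$ along which we have glued.

A diagram in $\Sigma$ is {\it taut} if it is taut in each polygon. We use the standard facts about normal curves. A taut diagram is a multicurve. Each multicurve can be made taut by pushing turnbacks across arcs of $E$, and the result is unique up to isotopy preserving these arcs. (Taut curves are cyclically reduced loops in the dual graph, which is a spine of $\Sigma$.)

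The {\it weight} $w(\mathbf{m})\in\mathbb{Z}_{\ge0}^E$ of a multicurve records the intersection numbers of its taut representative with the arcs. Its value on $\mathbf{z}_i$ is $|\mathbf{m}|_i$. All weights are taken to be zero on $\mathbf{c}_0,\mathbf{c}_m$. We write $w'\le w$ for the componentwise order, $w'<w$ if in addition $w'\ne w$, and $\|w\|$ for the sum of the entries. Note also that $\Sk(\Sigma)$ is graded by $H=H_1(\Sigma;\mathbb{Z}/2)$, and that a class in $H$ is determined by its intersection numbers with the $\mathbf{z}_i$ modulo $2$.

\begin{nota}\label{nota:local}
For each nonempty $C\subseteq B_j$ we define taut diagrams $p_C,x_C$ in $U_j$ by listing their chords. For a hole, $p_a=[12]$ and $x_a=[01][02]$. For a handle,
\begin{alignat*}{3}
p_a&=[13],&\qquad p_b&=[24],&\qquad p_{ab}&=[12][34],\\
x_a&=[01][03],& x_b&=[02][04],& x_{ab}&=[01][23][04].
\end{alignat*}
After gluing, $p_C$ is a simple closed curve, and $x_C$ is a simple arc with both ends on $\mathbf{e}_j$.
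\end{nota}

\begin{defn}
For a nonempty $S\subseteq\{1,\ldots,n\}$, let $J(S)=\{j\colon S\cap B_j\ne\emptyset\}$. For $j\in J(S)$, call $S\cap B_j$ the {\it color} of $S$ at $j$. The set $S$ is {\it short} if $\#J(S)=1$, and {\it long} otherwise.

If $S$ is short, put $t_S=p_S$. If $S$ is long, let $t_S$ be the taut diagram that equals $x_{S\cap B_j}$ in $U_j$ for $j\in J(S)$, misses the other $U_j$, meets $\mathbf{c}_j$ twice for $\min J(S)\le j<\max J(S)$, and misses the other $\mathbf{c}_j$. It is connected, since it is the boundary of a thickened tree with the tips replaced by the arcs $x_{S\cap B_j}$.
\end{defn}

Let $\mathcal{T}$ be the free $R$-algebra on the symbols $t_S$, and let $\theta:\mathcal{T}\to\Sk(\Sigma)$ be the evident morphism. The weight of a monomial is the sum of the weights of its factors.

\begin{defn}\label{defn:standard}
Call the sets $\{b_j\}$ {\it late}, and the other short sets {\it early}. Fix a list of the short sets in which the early ones come first. Declare $S\preceq T$ in the following three cases:
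\begin{enumerate}
\item[(i)] $S,T$ are short, and $S$ equals or precedes $T$ in the list;
\item[(ii)] $S$ is early and $T$ is long, or $S$ is long and $T$ is late;
\item[(iii)] $S,T$ are long, $\min J(S)\le\min J(T)$, the number $\max J(S)$ is at most the second smallest element of $J(T)$, and $\max(S\cap B_j)\le\min(T\cap B_j)$ for all $j\in J(S)\cap J(T)$.
\end{enumerate}
The monomial $t_{S_1}\cdots t_{S_r}$, with $r\ge0$, is {\it standard} if $S_l\preceq S_{l'}$ for all $l<l'$.
\end{defn}

The last condition in (iii) says that at a handle the colors of the long factors appear in the order $a,\ldots,a,ab,b,\ldots,b$, with $ab$ used at most once. Observe that $S\preceq S$ if and only if $\#S\le2$.

A long set $S$ {\it starts} at $\min J(S)$ and {\it ends} at $\max J(S)$. At an index $j$ strictly between these, it {\it touches} $j$ if $j\in J(S)$, and {\it skips} $j$ otherwise. We call this the {\it role} of $S$ at $j$. Consider a product of long factors, of weight $w$, in which $\eta$ factors end at $j$, $\sigma$ start at $j$, $\pi$ skip $j$ and $\tau$ touch $j$. Then
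\begin{equation}\label{eq:roles}
\tfrac12\big(w(\mathbf{c}_{j-1}),w(\mathbf{e}_j),w(\mathbf{c}_j)\big)=\eta\,(1,1,0)+\sigma\,(0,1,1)+\pi\,(1,0,1)+\tau\,(1,1,1).
\end{equation}

Call $w$ {\it admissible} if for each $j$ the left-hand side of (\ref{eq:roles}) is a triple of integers satisfying the triangle inequalities. The weight of a monomial is admissible. So is the weight of a multicurve: $w(\mathbf{e}_j)$ is even because the other sides of $U_j$ are glued in pairs, and then $w(\mathbf{c}_j)$ is even by induction on $j$.

\begin{lem}\label{lem:sequence}
Let $w$ be admissible. For each $j$, choose a multiset of $\frac12w(\mathbf{e}_j)$ nonempty subsets of $B_j$ containing $ab$ at most once. Then there is exactly one standard product of long factors that has these multisets of colors and whose weight agrees with $w$ on all $\mathbf{c}_j,\mathbf{e}_j$. In it, each $j$ is touched by at most one factor.
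\end{lem}

\section{Cutting into polygons}

Orient each arc of $E$, and also $\mathbf{c}_0,\mathbf{c}_m$. This gives a direction to every side of every polygon.

For a polygon $D$, let $P_D$ be the free $R$-module on its taut diagrams. Any tangle diagram with its ends on the sides defines an element of $P_D$: resolve the crossings, replace circles by $-\alpha$, and discard the states containing a turnback. To multiply two diagrams, put the first above the second, so that on each side the ends of the first precede those of the second. A turnback in one layer can be slid off the other layers. Hence both bracketings of a triple product equal the threefold superposition, and $P_D$ is an associative algebra. It is graded by the numbers of ends on the sides.

\begin{nota}
We write $f\doteq f'$ if $f$ is a power of $q^{\frac12}$ times $f'$. We write $f\approx f'+f''$ if $f=\lambda'f'+\lambda''f''$ for some powers $\lambda',\lambda''$ of $q^{\frac12}$.
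\end{nota}

\begin{lem}\label{lem:chords}
In $P_D$, a product of pairwise noncrossing chords, in any order, equals the taut diagram consisting of these chords up to a power of $q^{\frac12}$. For distinct sides $i,j,k,l$ in cyclic order,
$$[ik][jl]\approx[ij][kl]+[il][jk],\qquad [jl][ik]\approx[ij][kl]+[il][jk].$$
\end{lem}

\begin{proof}
Start from the taut diagram, lift its chords to the prescribed heights, and slide their ends along the sides into the prescribed order. This creates a braid next to each side and no other crossing. If two strands cross just before ending at neighboring points of a side, then one smoothing contains a turnback. So the crossings can be removed one at a time, each at the cost of a factor $q^{\pm\frac12}$. The second assertion is the skein relation at the single crossing of $[ik]$ and $[jl]$.
\end{proof}

Let $F_w$ and $F_{<w}$ be the spans in $\Sk(\Sigma)$ of the multicurves of weight $\le w$ and $<w$, respectively. Put $A_w=F_w/F_{<w}$ and $A=\bigoplus_wA_w$. Each $A_w$ is free of finite rank. Cutting a taut multicurve along $E$ identifies $A$, as a module, with the part of $\bigotimes_DP_D$ in which glued sides carry equally many ends and $\mathbf{c}_0,\mathbf{c}_m$ carry none. Here $D$ runs over the $2m$ polygons.

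\begin{lem}\label{lem:graded}
We have $F_wF_{w'}\subseteq F_{w+w'}$, and the induced product on $A$ is the restriction of the product of $\bigotimes_DP_D$.
\end{lem}

\begin{proof}
Put a taut multicurve of weight $w$ above one of weight $w'$, so that along each arc of $E$ the points of the first precede those of the second. Resolve all crossings. If a state has a turnback, pushing turnbacks across the arcs shows that it lies in $F_{<w+w'}$. The remaining states, after deletion of the circles lying inside polygons, are taut of weight $w+w'$. Their sum is the tensor product of the state sums defining the products in the algebras $P_D$.
\end{proof}

Let $\overline\theta:\mathcal{T}\to A$ be the weight-preserving morphism sending $t_S$ to its class. By Lemma \ref{lem:graded}, $\theta(f)$ represents $\overline\theta(f)\in F_w/F_{<w}$ whenever $f$ is homogeneous of weight $w$.

We next record some identities in the pentagon of a handle. Introduce the taut diagrams
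\begin{gather*}
y_0=[14][23],\qquad y_1=[03][04][12],\qquad y_2=[01][02][34],\\
y_3=[04]^2[12][23],\qquad y_4=[01]^2[23][34].
\end{gather*}
The chords $[01],[12],[23],[34],[04]$ cross nothing. Applying Lemma \ref{lem:chords} to the crossing pairs $\{[13],[24]\}$, $\{[13],[02]\}$ and $\{[03],[24]\}$ gives the following, for either order of the two factors on the left:
\begin{gather}
p_ap_b\approx p_{ab}+y_0,\qquad p_ax_b\approx x_{ab}+y_1,\qquad x_ap_b\approx x_{ab}+y_2,\label{eq:ptolemy}\\
y_1p_b\approx y_3+p_{ab}x_b,\qquad p_ay_2\approx y_4+p_{ab}x_a.\label{eq:ptolemy2}
\end{gather}
Since $[02]$ and $[03]$ do not cross, we also have
\begin{equation}\label{eq:yy}
y_1y_2\doteq p_{ab}x_bx_a.
\end{equation}

Call a diagram in $U_j$ {\it balanced} if any two sides of $U_j$ that are glued to each other carry equally many ends.

\begin{lem}\label{lem:local}
The subalgebra of $P_{U_j}$ spanned by the balanced taut diagrams is generated by the elements $p_C,x_C$ of Notation \ref{nota:local}.
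\end{lem}

\begin{lem}\label{lem:onto}
The morphism $\overline\theta$ is surjective.
\end{lem}

\begin{proof}
Let $w$ be admissible. By Lemma \ref{lem:local}, $A_w$ is spanned by tensors of the following form. In each triangle $\mathbf{c}_{j-1}\mathbf{e}_j\mathbf{c}_j$ the tensor has the unique taut diagram allowed by $w$. In each $U_j$ it has a word $W_j$ in the $p_C,x_C$, containing exactly $\frac12w(\mathbf{e}_j)$ letters $x_C$.

By Lemma \ref{lem:sequence}, some product of long factors has the weights prescribed by $w$ on all $\mathbf{c}_j,\mathbf{e}_j$. Change the colors of its factors at $j$ so that they match the letters $x_C$ of $W_j$, in order. Then insert a short factor at the appropriate place for each letter $p_C$ of $W_j$. Do this for all $j$. The image of the resulting monomial is the given tensor, up to a power of $q^{\frac12}$.
\end{proof}

\begin{lem}\label{lem:rank}
The number of standard monomials of weight $w$ equals the rank of $A_w$.
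\end{lem}

\begin{proof}
Both numbers vanish unless $w$ is admissible. If it is, the rank of $A_w$ is the product over $j$ of the numbers of taut diagrams in $U_j$ allowed by $w$. By Lemma \ref{lem:sequence}, a standard monomial of weight $w$ amounts to an independent choice, for each $j$, of the exponents of the short factors in $B_j$ and of the multiset of colors at $j$. We compare the two counts for each $j$. Put $\varepsilon=\frac12w(\mathbf{e}_j)$.

For a hole, both counts are $1$ if $\varepsilon\le w(\mathbf{z}_a)$, and $0$ otherwise.

For a handle, put $d=w(\mathbf{z}_a)$ and $d'=w(\mathbf{z}_b)$. Since $V_d\otimes V_d=\bigoplus_{s=0}^dV_{2s}$, the number of taut diagrams is the number of pairs $(s,s')$ with $0\le s\le d$ and $0\le s'\le d'$ such that $(s,\varepsilon,s')$ satisfies the triangle inequalities. Write this triple in the form (\ref{eq:triple}). Assign to it the short factors $t_a^{d-s},t_{ab}^{\pi},t_b^{d'-s'}$, and the colors $a,b,ab$ with multiplicities $\eta,\sigma,\tau$. This is a bijection onto the choices having weights $d,d',2\varepsilon$ on $\mathbf{z}_a,\mathbf{z}_b,\mathbf{e}_j$.
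\end{proof}

\section{Straightening monomials}

Call a pair of index sets {\it exceptional} if, for some handle, one of them is $\{a\}$ and the other has color $b$ there, or one of them is $\{b\}$ and the other has color $a$ there. Two long sets never form an exceptional pair.

\begin{lem}\label{lem:moves}
The following hold in $A$.
\begin{enumerate}
\item[\rm(i)] If the pair $S,T$ is not exceptional, then $t_St_T\doteq t_Tt_S$.
\item[\rm(ii)] If it is exceptional, then $t_St_T=\lambda\,t_Tt_S+\lambda'\,t_{S\cup T}$ with $\lambda,\lambda'\in R$.
\item[\rm(iii)] Up to a power of $q^{\frac12}$, a product of long factors depends only on its weight and on its multiset of colors at each $j$.
\item[\rm(iv)] Let $S,T$ be long, both of color $ab$ at some handle, and put $S'=S\setminus\{a\}$ and $T'=T\setminus\{b\}$. Then $t_St_T$ is an $R$-linear combination of
$$t_at_{S'}t_T,\qquad t_St_{T'}t_b,\qquad t_at_{S'}t_{T'}t_b,\qquad t_{ab}t_{S'}t_{T'}.$$
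\end{enumerate}
\end{lem}

\begin{proof}
No two chords of a triangle cross. Among the diagrams of Notation \ref{nota:local} in a pentagon, the only pairs with crossing chords are $\{p_a,p_b\}$, $\{p_a,x_b\}$ and $\{x_a,p_b\}$. So Lemmas \ref{lem:chords} and \ref{lem:graded} give (i) and (iii).

In (ii) one of the two curves lies in a single pentagon. Write the relevant identity of (\ref{eq:ptolemy}) for both orders of the factors, and eliminate $y_0$, $y_1$ or $y_2$.

For (iv), solve (\ref{eq:ptolemy}) for $y_1,y_2$ and substitute in (\ref{eq:yy}). The coefficient of $x_{ab}^2$ is a unit, so $x_{ab}^2$ is a linear combination of
$$p_ax_bx_{ab},\qquad x_{ab}x_ap_b,\qquad p_ax_bx_ap_b,\qquad p_{ab}x_bx_a.$$
These are the components in this pentagon of the four listed monomials. In all other polygons, the four monomials have the same components as $t_St_T$.
\end{proof}

\begin{defn}
A {\it move} replaces a monomial $u\,t_St_T\,u'\in\mathcal{T}$ by $ufu'$, where $f\in\mathcal{T}$ is homogeneous of the same weight as $t_St_T$ and $\overline\theta(f)=\overline\theta(t_St_T)$.
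\end{defn}

\begin{lem}\label{lem:straighten}
Finitely many moves turn any monomial into a linear combination of standard monomials.
\end{lem}

\begin{proof}
Call a monomial {\it arranged} if it consists of early factors in the listed order, then long factors, then late factors in the listed order. By Lemma \ref{lem:moves} (i), we may permute the long factors of an arranged monomial freely.

\medskip
{\bf Step 1.} By Lemma \ref{lem:moves} (i) and (ii), adjacent factors can be transposed, up to a scalar and a term with fewer factors. By induction on the number of factors, we reach a combination of arranged monomials.

\medskip
{\bf Step 2.} Suppose that two long factors $t_S,t_T$ of an arranged monomial have color $ab$ at the same handle. Order the long factors so that those of color $a$ at this handle come first, followed by $t_St_T$, and then by the others. Apply Lemma \ref{lem:moves} (iv).

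In each resulting term, a new factor $t_a$ has only early factors and long factors of color $a$ to its left. A new factor $t_b$ has no factor of color $a$ to its right. A new factor $t_{ab}$ belongs to no exceptional pair. So Lemma \ref{lem:moves} (i) alone carries the new factors to their places. We obtain arranged monomials in which the total number of colors $ab$ on long factors is smaller. Repeating this, we may assume that $ab$ occurs on at most one long factor at each handle.

The remaining steps change neither the short factors nor the multisets of colors.

\medskip
{\bf Step 3.} Write $S_{<j}=S\cap\bigcup_{i<j}B_i$, and define $S_{\le j},S_{\ge j},S_{>j}$ likewise. If two long factors $t_S,t_T$ both touch $j$, then Lemma \ref{lem:moves} (iii) gives
$$t_St_T\doteq t_{S_{\le j}}\,t_{T_{\ge j}}\,t_{T_{<j}\cup S_{>j}}\qquad\text{in }A,$$
with three long factors on the right. This move increases the number of factors while the weight stays fixed. So after finitely many such moves, each $j$ is touched at most once.

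\medskip
{\bf Step 4.} Let $L$ be the product of the long factors now obtained. Let $L_0$ be the standard product with the same weight and colors, given by Lemma \ref{lem:sequence}. By (\ref{eq:roles}) and the uniqueness in (\ref{eq:triple}), each role at each $j$ is played equally often in $L$ and in $L_0$.

By Lemma \ref{lem:moves} (iii), the following two operations on a pair of long factors $t_T,t_{T'}$ are moves, up to scalars, and they preserve the numbers of roles and colors:
\begin{itemize}
\item exchanging $T_{\ge j}$ and $T'_{\ge j}$, provided that $T_{<j},T_{\ge j},T'_{<j},T'_{\ge j}$ are all nonempty;
\item exchanging the colors of $T$ and $T'$ at some $j\in J(T)\cap J(T')$.
\end{itemize}

Choose a factor $t_S$ of $L_0$, and a factor $t_T$ of $L$ that starts at the same index. Let $\min J(S)<j\le\max J(S)$, and suppose that $S$ and $T$ have the same roles before $j$. Then $T_{<j}$ and $T_{\ge j}$ are nonempty. If their roles at $j$ differ, another factor $t_{T'}$ of $L$ has the role of $S$ at $j$. This role is not a start, so $T'_{<j}$ and $T'_{\ge j}$ are nonempty. Exchanging $T_{\ge j}$ and $T'_{\ge j}$ makes the roles of $S$ and $T$ agree at $j$ too.

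Continuing in this way we achieve $J(T)=J(S)$, and exchanges of colors then give $T=S$. Set this common factor aside and use induction on the number of factors. Thus $L$ is transformed into a multiple of $L_0$, and the monomial becomes standard.
\end{proof}

\begin{cor}\label{cor:basis}
The standard monomials of weight $\le w$ form a basis of $F_w$, and those of weight $<w$ form a basis of $F_{<w}$.
\end{cor}

\begin{proof}
By Lemmas \ref{lem:onto} and \ref{lem:straighten}, the standard monomials of weight $w$ span $A_w$. By Lemma \ref{lem:rank} they form a basis, since a surjection between free modules of the same finite rank over a commutative ring is bijective. The assertion follows by induction on $\|w\|$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:curves}}

\subsection{Surfaces with boundary}

Corollary \ref{cor:basis} proves Theorem \ref{thm:main} (a). It also shows that, for $\mathsf{d}\in\mathbb{Z}_{\ge0}^n$, the multicurves $\mathbf{m}$ with all $|\mathbf{m}|_i\le\mathsf{d}_i$ and the standard monomials $u$ with all $|u|_i\le\mathsf{d}_i$ are two bases of the same module of finite rank. Write the state sum of any monomial as $\theta(u)=\sum_{\mathbf{m}}\kappa(u,\mathbf{m})\,\mathbf{m}$. Then the matrix $K_{\mathsf{d}}=(\kappa(u,\mathbf{m}))$ indexed by these two bases is invertible over $\mathbb{Z}[q^{\pm\frac12}]$. With $\mathsf{d}_i=|t_St_T|_i$, we have
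\begin{equation}\label{eq:r}
r_{S,T}=t_St_T-\sum_{\mathbf{m},u}\kappa(t_St_T,\mathbf{m})\,(K_{\mathsf{d}}^{-1})_{\mathbf{m},u}\,u.
\end{equation}

This gives the degree bound in (b), and shows that $r_{S,T}$ involves only curves in $\Delta_{S\cup T}$. A multicurve in $\Delta_{S\cup T}$ can be made taut inside $\Delta_{S\cup T}$. Hence $\Sk(\Delta_{S\cup T})\to\Sk(\Sigma)$ is injective, and $r_{S,T}$ is supported by $\Delta_{S\cup T}$.

\begin{lem}\label{lem:kernel}
The ideal $\mathcal{I}\subset\mathcal{T}$ generated by the $r_{S,T}$ equals $\ker\theta$.
\end{lem}

\begin{proof}
Let $\mathcal{N}$ be the sum of $\mathcal{I}$ and the span of the standard monomials. By (a) we have $\mathcal{N}\cap\ker\theta=\mathcal{I}$, so it suffices to show that every monomial lies in $\mathcal{N}$. This is clear for monomials with at most two factors. We use induction on $\|w\|$, where $w$ is the weight of the monomial.

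Consider a move $u\,t_St_T\,u'\mapsto ufu'$ applied to a monomial of weight $w$ with at least three factors. The weight $w'$ of $t_St_T$ satisfies $\|w'\|<\|w\|$. Since $\theta(t_St_T-f)\in F_{<w'}$, there is a combination $f'$ of standard monomials of weight $<w'$ such that $t_St_T-f-f'\in\ker\theta$. By the inductive hypothesis this element lies in $\mathcal{N}$, and hence in $\mathcal{I}$. The inductive hypothesis also gives $uf'u'\in\mathcal{N}$. Therefore
$$u\,t_St_T\,u'\equiv ufu'\pmod{\mathcal{N}}.$$

Now follow the moves of Lemma \ref{lem:straighten}, discarding each monomial with at most two factors as soon as it appears. Nothing changes modulo $\mathcal{N}$, and we end with standard monomials.
\end{proof}

This proves (b), except for the number of relations, which is computed in Section \ref{sec:minimal}.

\subsection{Closed surfaces}

Let $\Sigma=\Sigma_{g,1}$ and $n=2g$. Let $\Sigma'=\Sigma_{g,2}$, whose model has the additional hole $\{n+1\}$. Cutting $\Sigma'$ along $\mathbf{z}_{n+1}$ gives $\Sigma$ with a disk attached along $\mathbf{c}_g$, and we identify this surface with $\Sigma$. The two copies of $\mathbf{z}_{n+1}$ leave two complementary intervals $I_+,I_-$ in $\partial\Sigma$. Let $I_+$ be the one between sides $1$ and $2$ of $U_{g+1}$.

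\begin{defn}\label{defn:slide}
For $S\subseteq\{1,\ldots,n\}$, cutting turns $t_{S\cup\{n+1\}}$ into a simple arc in $\Sigma$. Let $\mathbf{s}_S^\pm$ be the simple closed curve obtained by closing this arc along $I_\pm$.
\end{defn}

Thus $\mathbf{s}_\emptyset^+$ is trivial and $\mathbf{s}_\emptyset^-$ is parallel to $\partial\Sigma$. For $S\ne\emptyset$, the curves $\mathbf{s}_S^+,\mathbf{s}_S^-$ and $\partial\Sigma$ bound a pair of pants. Since $\partial\Sigma$ meets each $\mathbf{z}_i$ twice, we have $|\mathbf{s}_S^\pm|_i\le3$.

Capping off either boundary circle of $\Sigma'$ gives algebra morphisms $f_\pm:\Sk(\Sigma')\to\Sk(\Sigma)$. They restrict to the identity on $\Sk(\Sigma)$, and $f_\pm(t_{S\cup\{n+1\}})=\mathbf{s}_S^\pm$. Let $M\subset\Sk(\Sigma')$ be the span of the multicurves with $|\mathbf{m}|_{n+1}=1$.

\begin{lem}\label{lem:module}
$M=\sum_{S}\Sk(\Sigma)\,t_{S\cup\{n+1\}}$, where $S$ runs over all subsets of $\{1,\ldots,n\}$.
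\end{lem}

\begin{proof}
By Corollary \ref{cor:basis} and the grading by homology modulo $2$, the module $M$ is spanned by the monomials in which exactly one factor contains the index $n+1$. For the same reasons, $M\cap F_{<w}$ is spanned by such monomials of weight $<w$.

Take such a monomial, of weight $w$. If the distinguished factor is not the last one, apply Lemma \ref{lem:moves} (i) or (ii) to it and its right neighbor. Modulo $M\cap F_{<w}$, we get monomials with fewer factors to the right of the distinguished one. Induction on $\|w\|$, and then on this number of factors, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} {\rm(c)}]
The natural morphism $\Sk(\Sigma)\to\Sk(\Sigma_{g,0})$ is onto and vanishes on $Q=(f_+-f_-)(M)$.

Every crossingless diagram in $\Sigma_{g,0}$ can be isotoped into $\Sigma$. Two results differ by isotopies in $\Sigma$ and by slides of one strand across the capping disk. Such a slide exchanges $f_+(\mathbf{x})$ and $f_-(\mathbf{x})$, where $\mathbf{x}$ is a crossingless diagram in $\Sigma'$ meeting $\mathbf{z}_{n+1}$ once, so that $\mathbf{x}\in M$. Hence a crossingless diagram in $\Sigma_{g,0}$ has a well-defined class in $\Sk(\Sigma)/Q$. Trivial circles contribute factors $-\alpha$ to this class, since they can be shrunk to small circles in $\Sigma$.

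Using the basis of multicurves, we obtain a linear map $\Sk(\Sigma_{g,0})\to\Sk(\Sigma)/Q$ inverse to the natural one. So the kernel is $Q$. By Lemma \ref{lem:module}, $Q=\sum_S\Sk(\Sigma)(\mathbf{s}_S^+-\mathbf{s}_S^-)$.
\end{proof}

\subsection{Minimality}\label{sec:minimal}

\begin{lem}\label{lem:lower}
Let $B$ be an algebra over a field $K$, let $\mm$ be an ideal with $B/\mm=K$, and put $\delta_i=\dim\mm^i/\mm^{i+1}$. If $B$ has a presentation with $d$ generators and $r$ relations, then $d\ge\delta_1$ and $r\ge\delta_1^2-\delta_2$.

If the generators lie in $\mm$ and form a basis of $\mm/\mm^2$, then the relations have no constant or linear terms, and their quadratic parts span the kernel of $(\mm/\mm^2)^{\otimes2}\to\mm^2/\mm^3$.
\end{lem}

\begin{proof}
After subtracting constants, we may assume that the generators lie in $\mm$. Let $\nn$ be the augmentation ideal of the free algebra, and put $V=\nn/\nn^2$. Let $W\subset\nn$ be the span of the relations, $I$ the ideal they generate, and $L$ the image of $W$ in $V$. Then $\mm/\mm^2=V/L$ and $\mm^2/\mm^3=\nn^2/(\nn^3+I\cap\nn^2)$.

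We have $I\cap\nn^2=(W\cap\nn^2)+\nn I+I\nn$, and the image of $\nn I+I\nn$ in $V\otimes V$ is $V\otimes L+L\otimes V$. Thus $\mm^2/\mm^3$ is the quotient of $(V/L)^{\otimes2}$ by the image of $W\cap\nn^2$, which has dimension at most $r$. All assertions follow.
\end{proof}

Under the hypothesis of (d), $R$ has a residue field $K$ in which $\alpha=0$, and such that $g=0$ or $\operatorname{char}K=2$. In characteristic $2$ we then have $q^{\frac12}=1$. A presentation over $R$ yields one over $K$, so we work over such a field $K$.

Let $\Lambda=K\oplus\bigoplus_{0\ne h\in H}K\xi_h$, with all products $\xi_h\xi_{h'}$ equal to zero, and put $\xi_0=0$. Define $\lambda:\Sk(\Sigma;K)\to\Lambda$ by $\lambda(\emptyset)=1$ and, for a nonempty link $\mathbf{l}$ of class $h\in H$, as follows.
\begin{itemize}
\item If $g=0$, regard $\mathbf{l}$ as a link in $\mathbb{R}^3$. Let $\lambda(\mathbf{l})$ be $\xi_h$ times its Kauffman bracket, normalized to be $1$ on the unknot. The bracket of a split link is a multiple of $\alpha$, and so it vanishes.
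\item If $g>0$, put $\lambda(\mathbf{l})=\xi_h$ for a knot, and $\lambda(\mathbf{l})=0$ otherwise. In any triple $\mathbf{l}_\times,\mathbf{l}_\infty,\mathbf{l}_0$, two links have the same number of components and the third has one more. So the skein relation is respected in characteristic $2$.
\end{itemize}
In both cases $\lambda$ is a well-defined algebra morphism, and it sends the $t_S$ bijectively to the $\xi_h$.

Let $\mm$ be the ideal of codimension one spanned by the nonempty links. The $t_S$ generate the algebra and $\lambda(\mm^2)=0$, so they form a basis of $\mm/\mm^2$. The quadratic part of $r_{S,T}$ is $t_St_T$ minus a combination of standard products of two factors. By Lemmas \ref{lem:kernel} and \ref{lem:lower}, the products $t_St_T$ with $S\preceq T$ therefore form a basis of $\mm^2/\mm^3$. So the number of relations $r_{S,T}$ is exactly $\delta_1^2-\delta_2$, which by Lemma \ref{lem:lower} is the least possible.

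Any other system of defining relations among the $t_S$ has quadratic parts spanning the same space. If $\#S\ge3$, then $S\not\preceq S$, and $t_S^2$ has coefficient $1$ in $r_{S,S}$. So $t_S^2$ occurs in some member of that system.

\begin{lem}\label{lem:pairs}
For $g=0$, the number of pairs $S\preceq T$ is $2^n\binom n2+n$.
\end{lem}

Now let $\operatorname{char}K=2$, so that $q^{\frac12}=-1$. By \cite[Theorem 2.8]{PS00}, $\Sk(\Sigma;K)$ is the commutative algebra generated by symbols $\tr W$, for $W\in\pi_1(\Sigma)$, subject to
\begin{equation}\label{eq:trace}
\tr1=0,\qquad \tr U\,\tr V=\tr(UV)+\tr(UV^{-1}).
\end{equation}
Here $\tr W$ is the class of any knot representing $W$, and is invariant under conjugation. The algebra and the ideal $\mm$ thus depend only on the free group $\pi_1(\Sigma)$, that is, only on $n$. Taking $K=\mathbb{F}_2$ and using Lemma \ref{lem:pairs}, we see that for every $g$ the number of pairs $S\preceq T$ is
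\begin{equation}\label{eq:delta}
\delta_2=2^n\binom n2+n.
\end{equation}
This completes the proof of (b), and of (d) for surfaces with boundary.

\begin{lem}\label{lem:independent}
Let $\Sigma=\Sigma_{g,1}$ with $g\ge2$, and let $\operatorname{char}K=2$. The $2^{2g}$ elements $\mathbf{s}_S^+-\mathbf{s}_S^-$ lie in $\mm^2$ and are linearly independent modulo $\mm^3$.
\end{lem}

\begin{proof}
By (\ref{eq:trace}), $\tr(UV^2)\equiv\tr U\pmod{\mm^2}$. The squares generate the kernel of $\pi_1(\Sigma)\to H$. So the class of $\tr W$ in $\mm/\mm^2$ depends only on the class $h\in H$ of $W$. Denote it by $\overline t_h$; thus $\overline t_0=0$. For $h,u,v\in H$, define elements of $\mm^2/\mm^3$ by
$$\phi_h(u)=\overline t_u\overline t_{u+h},\qquad \beta_h(u,v)=\phi_h(u+v)+\phi_h(u)+\phi_h(v).$$
They depend only on the images of $u,v$ in $H_h=H/\langle h\rangle$, and $\phi_h(0)=0$. The elements $\phi_h(u)$ span the part of $\mm^2/\mm^3$ of homology class $h$.

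We use the classical consequence of (\ref{eq:trace})
\begin{align*}
\tr(XUV)+\tr(XVU)={}&\tr X\tr(UV)+\tr U\tr(XV)+\tr V\tr(XU)\\
&-\tr X\tr U\tr V.
\end{align*}
Take $X=U^{-1}V^{-1}W$, and write $[U,V]=UVU^{-1}V^{-1}$. If $U,V,W$ have classes $u,v,h$, we obtain
\begin{equation}\label{eq:beta}
\tr(W[U,V])-\tr W\equiv\beta_h(u,v)\pmod{\mm^3}.
\end{equation}
Since $[U,VV']=[U,V]\,[VUV^{-1},VV'V^{-1}]$, it follows that $\beta_h$ is additive in its second argument. It is also symmetric and vanishes on the diagonal. So it defines an additive map on $\bigwedge^2H_h$.

Consequently, if $u_1,\ldots,u_d$ is a basis of $H_h$, the part of class $h$ is spanned by the $\binom{d+1}2$ elements $\phi_h(u_i)$ and $\beta_h(u_i,u_j)$, $i<j$. Summing over $h$ gives
$$(2^n-1)\binom n2+\binom{n+1}2=2^n\binom n2+n$$
spanning elements of $\mm^2/\mm^3$. By (\ref{eq:delta}) they are linearly independent. In particular, $\beta_h$ is injective on $\bigwedge^2H_h$.

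The curves $\mathbf{s}_S^+,\mathbf{s}_S^-$ are represented by elements $W$ and $W\prod_{j=1}^g[U_j',V_j']$, where the product represents $\partial\Sigma$ and the $U_j',V_j'$ form a free basis of $\pi_1(\Sigma)$. Let $h,u'_j,v'_j$ be the classes of $W,U'_j,V'_j$. Applying (\ref{eq:beta}) $g$ times, we find
$$\mathbf{s}_S^--\mathbf{s}_S^+\equiv\beta_h(\omega)\pmod{\mm^3},\qquad\omega=\sum_{j=1}^gu'_j\wedge v'_j.$$
The kernel of $\bigwedge^2H\to\bigwedge^2H_h$ is $h\wedge H$, whose elements have rank at most $2$. Since $\omega$ has rank $2g\ge4$, we get $\beta_h(\omega)\ne0$. Different sets $S$ give different classes $h$, so these elements are linearly independent.
\end{proof}

By (c) and Lemma \ref{lem:independent}, passing from $\Sigma_{g,1}$ to $\Sigma_{g,0}$ with $g\ge2$ preserves $\delta_1$ and lowers $\delta_2$ by $2^{2g}$. Lemma \ref{lem:lower} gives the remaining assertion of (d). The proof of Theorem \ref{thm:main} is complete.

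\subsection{Proof of Theorem \ref{thm:curves}}

Let $B$ be the algebra defined by the relations (\ref{eq:table}), and let $\psi:B\to\Sk(\Sigma)$ be the evident morphism. Read a trivial circle as $-\alpha$. Let $B_d\subset B$ be the span of the $\langle\mathbf{m}\rangle$ with all $|\mathbf{m}|_i\le d$. The map $\psi$ is injective on $B_d$, because multicurves are linearly independent.

Let $\mathbf{a}_1,\ldots,\mathbf{a}_r$ be simple closed curves in general position that together meet each $\mathbf{z}_i$ at most $d$ times. We claim that $\langle\mathbf{a}_1\rangle\cdots\langle\mathbf{a}_r\rangle\in B_d$, and argue by induction on the number of crossings. If two of the curves are disjoint, their generators commute by (\ref{eq:table}). This settles the case without crossings.

Otherwise, choose an intersecting pair $\mathbf{a}_l,\mathbf{a}_{l'}$, $l<l'$, with $l'-l$ minimal. The curve $\mathbf{a}_l$ is disjoint from the curves with intermediate indices, so the two factors can be made adjacent. Apply (\ref{eq:table}) to them. Each state is again a family of simple closed curves, with fewer crossings in total and the same intersections with the $\mathbf{z}_i$. This proves the claim.

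The monomials of $r_{S,T}$ satisfy $|u|_i\le2\le d$. So substituting $\langle t_U\rangle$ for $t_U$ in $r_{S,T}$ gives an element of $B_d\cap\ker\psi=0$. By Lemma \ref{lem:kernel}, the assignment $t_U\mapsto\langle t_U\rangle$ defines a morphism $\chi:\Sk(\Sigma)\to B$ with $\psi\chi={\rm id}$.

If $\langle\mathbf{a}\rangle$ is a generator of $B$, then $\mathbf{a}$ is a combination of standard monomials with all $|u|_i\le d$. Hence $\chi(\mathbf{a})\in B_d$, and so $\chi(\mathbf{a})=\langle\mathbf{a}\rangle$. Thus $\chi$ is onto, and $\psi$ is an isomorphism. The statement for closed surfaces follows from Theorem \ref{thm:main} (c), since $|\mathbf{s}_S^\pm|_i\le3$. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:sequence}}

Write the $j$-th triple of $w$ in the form (\ref{eq:triple}), with coefficients $\eta_j,\sigma_j,\pi_j,\tau_j$.

Let $t_{S_1}\cdots t_{S_r}$ be a standard product of long factors with the given data. By Definition \ref{defn:standard} (iii), both $\min J(S_l)$ and $\max J(S_l)$ are nondecreasing in $l$. If $S_l$ touches $j$, then the second smallest element of $J(S_l)$ is at most $j$, so all earlier factors end at or before $j$. Hence $l$ is the least index with $\max J(S_l)>j$. In particular, $j$ is touched at most once.

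By (\ref{eq:roles}), exactly $\sigma_j$ factors start at $j$, $\eta_j$ end at $j$, and $\tau_j$ touch $j$. With the previous paragraph, this determines all the sets $J(S_l)$. The order of the colors is also prescribed. This proves uniqueness.

For existence, note that
$$\tfrac12w(\mathbf{c}_j)=\sum_{i\le j}(\sigma_i-\eta_i).$$
In particular $\sum_j\sigma_j=\sum_j\eta_j$; call this number $r$. Let $s_1\le\cdots\le s_r$ list each $j$ with multiplicity $\sigma_j$, and let $f_1\le\cdots\le f_r$ list each $j$ with multiplicity $\eta_j$. We have
$$\sum_{i<j}\sigma_i-\sum_{i\le j}\eta_i=\tfrac12w(\mathbf{c}_{j-1})-\eta_j=\pi_j+\tau_j\ge\tau_j.$$
This implies $s_l<f_l$ for all $l$. It also implies that, when $\tau_j=1$, the index $l(j)=1+\sum_{i\le j}\eta_i$ satisfies $s_{l(j)}<j<f_{l(j)}$. Put
$$J_l=\{s_l,f_l\}\cup\{j\colon\tau_j=1,\ l(j)=l\}.$$

For $l<l'$, the second smallest element of $J_{l'}$ is either $f_{l'}$ or some $j$ with $l(j)=l'$. In both cases it is at least $f_l$. Each $j$ belongs to $\sigma_j+\eta_j+\tau_j=\frac12w(\mathbf{e}_j)$ of the sets $J_l$. Distribute the given colors among them, with $l$ increasing, in the order $a,\ldots,a,ab,b,\ldots,b$. This defines long sets $S_l$ with $J(S_l)=J_l$ whose product is standard and has the required weights. \qed

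\subsection{Proof of Lemma \ref{lem:local}}

By Lemma \ref{lem:chords}, a taut diagram is, up to a unit, the product of the parts of any partition of its chords. Let $n_{ij}$ be the multiplicity of $[ij]$ in a balanced taut diagram. For a hole, being balanced means $n_{01}=n_{02}$, and the assertion is clear.

For a handle, (\ref{eq:ptolemy}) and (\ref{eq:ptolemy2}) show that $y_0,\ldots,y_4$ lie in the subalgebra generated by the $p_C,x_C$. Split off the factors $p_a,p_b,p_{ab},x_a,x_b,y_0$ as long as possible. We may then assume
$$n_{13}=n_{24}=0,\qquad n_{12}n_{34}=n_{01}n_{03}=n_{02}n_{04}=n_{14}n_{23}=0.$$
The conditions for being balanced are
\begin{align*}
n_{01}+n_{12}+n_{14}&=n_{03}+n_{23}+n_{34},\\
n_{02}+n_{12}+n_{23}&=n_{04}+n_{14}+n_{34}.
\end{align*}

Suppose $n_{14}>0$. Then $n_{23}=0$, and also $n_{02}=n_{03}=0$, because $[02]$ and $[03]$ cross $[14]$. The first equation gives $n_{34}>n_{12}$ and the second gives $n_{12}>n_{34}$, which is absurd. Hence $n_{14}=0$.

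Suppose $n_{34}=0$, and put $r=n_{23}$ and $s=n_{12}$. The equations give $n_{02}=0$, $n_{04}=r+s$ and $n_{01}-n_{03}=r-s$. Up to a unit, the diagram is therefore $y_3^sx_{ab}^{r-s}$ if $r\ge s$, and $y_3^ry_1^{s-r}$ if $r<s$. The case $n_{12}=0$ is obtained by interchanging the sides $1\leftrightarrow4$ and $2\leftrightarrow3$, which replaces $y_1,y_3$ by $y_2,y_4$. \qed

\subsection{Proof of Lemma \ref{lem:pairs}}

For $g=0$ the short sets are the $n$ singletons, and all of them are early. They give $\binom{n+1}2$ pairs with each other, and $n(2^n-1-n)$ pairs with long sets.

If $u<v$ are the two smallest elements of a long set $T$, then the long sets $S\preceq T$ are the subsets of $\{1,\ldots,v\}$ that have at least two elements and meet $\{1,\ldots,u\}$. There are $2^v-2^{v-u}-u$ of them, and there are $2^{n-v}$ choices of $T$. So the number of pairs of long sets is
\begin{align*}
\sum_{1\le u<v\le n}2^{n-v}(2^v-2^{v-u}-u)
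&=2^n\binom n2-\sum_{r=1}^{n-1}r2^r-\sum_{v=1}^n\binom v22^{n-v}\\
&=2^n\binom n2-\big((n-2)2^n+2\big)-\Big(2^{n+1}-\frac{n^2+3n+4}2\Big)\\
&=2^n\binom n2-n2^n+\frac{n(n+3)}2.
\end{align*}
The three contributions add up to $2^n\binom n2+n$. \qed

\end{document}
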